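\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Id}{Id}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\ser}[1]{\llbracket #1\rrbracket}

\title{On brackets and decompositions of Hasse--Schmidt derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Narv\'aez Macarro and Tirado Hern\'andez: the $m$-integrable derivations are closed under the Lie bracket for $1\leq m\leq\infty$, and a multi-variate Hasse--Schmidt derivation is uniquely an ordered product of uni-variate ones. In both proofs the Leibniz rule follows from the uniqueness of the solution of a triangular system. For the bracket this system is linear, and no decomposition is needed.

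\bigskip
\noindent Keywords: Hasse--Schmidt derivation, integrable derivation, Lie bracket, factorization.

\noindent {\sc MSC: 13N15, 16W25.}
\end{abstract}

\section*{Introduction}

Fix a commutative algebra $A$ over a commutative ring $k$, and let $1\leq m\leq\infty$. The $m$-integrable derivations of $A$ are the components $D_1$ of its Hasse--Schmidt derivations $D=(\Id,D_1,D_2,\dots)$ of length $m$. Narv\'aez Macarro and Tirado Hern\'andez proved that they are closed under the bracket \cite[Corollary 3.7]{NT}. The difficulty is that the group commutator of $D$ and $E$ carries $[D_1,E_1]$ in degree $2$, whereas it is wanted in degree $1$. They overcome it with a structure theorem: a Hasse--Schmidt derivation in $q$ variables is an ordered product of uni-variate ones, one for each ray of $\N^q$ \cite[Theorem 3.2 and Corollary 3.5]{NT}. Their proof studies a particular ordering of the rays, removes the factors one at a time, and passes to a limit.
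\medskip

Two other approaches are known. Gerstenhaber \cite{Ge} treats the bracket through obstructions in Hochschild cohomology, one prime at a time; see Briggs and Rubio y Degrassi \cite[\S 2]{BR}. The closest to ours, and the shortest we know, is Hazewinkel's proof of the Ditters--Shay decomposition theorem \cite[Theorem 3.5]{Ha}, a Hopf-algebraic statement which also implies the result on brackets. He factors the commutator of two divided power series along all the rays of $\N^2$ by a non-linear recursion. A second induction, which uses the group structure on truncated series, then shows that each factor is a divided power series.
\medskip

We prove the result on brackets without commutators, inverses, orderings or factorizations. The idea is visible for $m=1$. Modulo $s^2$ and $t^2$ we have
$$
(1+s\delta)(1+t\varepsilon)\bigl(a-s\,\delta(a)\bigr)=a+t\,\varepsilon(a)+st\,[\delta,\varepsilon](a),
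$$
so the bracket appears on the diagonal once $a$ is corrected to remove the term in $s$. For any $m$, there is exactly one way of correcting $a$ by terms $s^it^j$ with $i>j$ so that its image under $D(s)E(t)$ has no such terms. Being unique, the corrected element depends multiplicatively on $a$, and the diagonal part of its image is an integral of the bracket.
\medskip

Uniqueness also proves the structure theorem, for any ordering of the rays and for finite and infinite co-ideals at once. Here we keep the formal recursion of \cite{Ha}, and the single line \eqref{eq:line} replaces the second induction and the group structure.
\medskip

The tools are familiar from other settings. Our linear system is the recursion behind Birkhoff factorization, which Connes and Kreimer \cite{CK} showed to preserve characters. Deducing from uniqueness that a series is group-like is a standard device for Hopf algebras. The use of two variables for the bracket comes from \cite{Ha,NT}.
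\medskip

Section 1 fixes the notation, and Section 2 deals with products along rays in an arbitrary ring. Section 3 proves the decomposition (Theorem \ref{teo:dec}) and the integrability of the bracket (Theorem \ref{teo:bracket}); the latter proof depends only on Section 1. As an application, Section 4 answers the question on $p$-th powers in \cite[Remark 3.9]{NT}.

\section{Preliminaries and notations}

We order $\N^q$ componentwise and put $|\alpha|=\alpha_1+\dots+\alpha_q$. Let $\Delta\subset\N^q$ be a non-empty \emph{co-ideal}, meaning that $\gamma\leq\alpha\in\Delta$ implies $\gamma\in\Delta$. For a ring $R$, let $R\ser{\bfs}_\Delta$ be the ring of series $\sum_{\alpha\in\Delta}r_\alpha\bfs^\alpha$ in central variables $s_1,\dots,s_q$, with $\bfs^\alpha=0$ for $\alpha\notin\Delta$. We write $\U(R;\Delta)$ for the set of series with constant term $1$.

\begin{Def}
A series $D\in\U(\End_k(A);\Delta)$ is a \emph{Hasse--Schmidt derivation}, or \emph{HS-derivation}, if
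$$
D_\alpha(ab)=\sum_{\lambda+\sigma=\alpha}D_\lambda(a)D_\sigma(b)\qquad(a,b\in A,\ \alpha\in\Delta).
$$
These series form the set $\HS^q_k(A;\Delta)$, written $\HS_k(A;m)$ when $\Delta=\{n\in\N\mid n\leq m\}$. An element $D\in\HS_k(A;m)$ is an \emph{$m$-integral} of $D_1$, and $\IDer_k(A;m)$ is the set of derivations that have an $m$-integral.
\end{Def}

A series $D\in\U(\End_k(A);\Delta)$ acts on $A\ser{\bfs}_\Delta$ by
$$
D\Bigl(\sum_\gamma a_\gamma\bfs^\gamma\Bigr)=\sum_{\lambda,\gamma}D_\lambda(a_\gamma)\,\bfs^{\lambda+\gamma},
$$
and products of series act by composition. The Leibniz rule says exactly that $D(xy)=D(x)D(y)$ for all $x,y\in A\ser{\bfs}_\Delta$.

\section{Products along rays}

Let $\CC$ be the set of vectors of $\N^q$ whose coordinates have greatest common divisor $1$. Each non-zero vector lies on exactly one \emph{ray} $\{\beta,2\beta,\dots\}$ with $\beta\in\CC$. Fix a total ordering of the rays. For non-zero vectors, $\lambda\prec\sigma$ and $\lambda\preceq\sigma$ will refer to their rays.

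For $\beta\in\CC_\Delta:=\CC\cap\Delta$ put $m_\beta=\sup\{n\mid n\beta\in\Delta\}$. Given a series $E=\sum_{n\leq m_\beta}E_nt^n$, we write $E(\bfs^\beta)=\sum_nE_n\bfs^{n\beta}$. In \cite{NT} this substitution is denoted by $\psi_{\beta,\Delta}\bullet E$. In an ordered product of such series with constant term $1$, only the finitely many factors with $\beta\leq\alpha$ affect the coefficient of $\bfs^\alpha$. So the product makes sense even if $\Delta$ is infinite.

The following lemma is the recursion of \cite[Theorem 3.5]{Ha}, in $q$ variables.

\begin{lem}\label{lem:formal}
For any ring $R$, each $D\in\U(R;\Delta)$ is uniquely an ordered product
$$
D=\prod_{\beta\in\CC_\Delta}E^\beta(\bfs^\beta),\qquad E^\beta=1+\sum_{1\leq n\leq m_\beta}X_{n\beta}\,t^n,\quad X_{n\beta}\in R.
$$
Moreover $X_\alpha=P_\alpha(D)$, where $P_\alpha$ is a non-commutative polynomial over $\mathbb{Z}$ in the coefficients of $D$ that does not depend on $R$ or $D$.
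\end{lem}

\begin{proof}
The required equality says that, for each non-zero $\alpha\in\Delta$,
\begin{equation}\label{eq:rec}
X_\alpha=D_\alpha-\sum_{r\geq2}\ \sum_{\substack{\gamma^1+\dots+\gamma^r=\alpha\\ \gamma^1\prec\dots\prec\gamma^r}}X_{\gamma^1}\cdots X_{\gamma^r}.
\end{equation}
Since $|\gamma^i|<|\alpha|$ on the right, this defines the $X_\alpha$ recursively as such polynomials.
\end{proof}

The rest of this section is needed only for the last assertion of Theorem \ref{teo:dec}, which concerns one particular ordering.

\begin{Def}
For $\gamma\neq0$, let $v(\gamma)$ be the index of its first non-zero coordinate and let $\bar\gamma=\gamma/\gamma_{v(\gamma)}$. Call $(v(\gamma),\bar\gamma_1,\dots,\bar\gamma_q)$ the \emph{key} of $\gamma$. The \emph{slope ordering} lists the rays by lexicographically decreasing keys.
\end{Def}

\begin{nota}
This is the ordering of \cite[\S 2]{NT}. For $q=2$, both say that $\beta\prec\gamma$ when $\beta_1\gamma_2<\beta_2\gamma_1$. For $q\geq3$, write $(\beta_1,\beta_2)=d\,g(\beta)$ with $d=\gcd(\beta_1,\beta_2)$, taking $g(\beta)=0$ if $d=0$, and put $\beta'=(d,\beta_3,\dots,\beta_q)$. The definition in \cite{NT} compares $g(\beta)$ with $g(\gamma)$, with $0$ coming first, and breaks ties by comparing $\beta'$ with $\gamma'$. The keys do the same. Indeed, $g(\beta)=0$ means $v(\beta)>2$, and otherwise the key of $\beta$ begins with that of $g(\beta)$. In a tie at $0$, passing to $\beta',\gamma'$ just deletes a leading zero coordinate. In any other tie, it multiplies the last $q-2$ entries of both keys by the same positive number, and only these entries can differ.
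\end{nota}

\begin{lem}\label{lem:slope}
For the slope ordering, $\gamma^1\prec\dots\prec\gamma^r$ with $r\geq2$ implies $\gamma^1\prec\gamma^1+\dots+\gamma^r$.
\end{lem}

\begin{proof}
Let $\lambda\prec\sigma$. If $v(\lambda)>v(\sigma)$, then $v(\lambda)>v(\lambda+\sigma)$. If $v(\lambda)=v(\sigma)$, the key of $\lambda+\sigma$ is an average, with positive weights, of the keys of $\lambda$ and $\sigma$. Either way $\lambda\prec\lambda+\sigma$. For $r>2$, apply this to $\lambda=\gamma^1$ and $\sigma=\gamma^2+\dots+\gamma^r$, noting that $\gamma^2\prec\sigma$ by induction.
\end{proof}

\section{Main results}

For the slope ordering, the next statement is \cite[Theorem 3.2 and Corollary 3.5]{NT}.

\begin{teo}\label{teo:dec}
Let $\Delta\subset\N^q$ be a non-empty co-ideal, finite or not, and fix a total ordering of the rays. For each $D\in\HS^q_k(A;\Delta)$ there is a unique family $E^\beta\in\HS_k(A;m_\beta)$, $\beta\in\CC_\Delta$, such that
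$$
D=\prod_{\beta\in\CC_\Delta}E^\beta(\bfs^\beta).
$$
Suppose further that the ordering is the slope ordering, that $d\beta\in\Delta$ with $\beta\in\CC_\Delta$, and that $D_\gamma=0$ for all non-zero $\gamma\leq d\beta$ with $\gamma\prec\beta$. Then $E^\beta_n=D_{n\beta}$ for $0\leq n\leq d$.
\end{teo}

\begin{proof}
Lemma \ref{lem:formal}, with $R=\End_k(A)$, gives unique series $E^\beta$. We must show that they satisfy the Leibniz rule. For a series $G$ over $\End_k(A)$, consider the series
$$
G\otimes G=\sum_{\lambda,\sigma}(G_\lambda\otimes G_\sigma)\,\bfs^{\lambda+\sigma}
$$
over $\End_k(A\otimes_kA)$. The operation $G\mapsto G\otimes G$ respects products, so $D\otimes D=\prod_\beta(E^\beta\otimes E^\beta)(\bfs^\beta)$. By uniqueness, this is the factorization of $D\otimes D$ given by Lemma \ref{lem:formal}.

Let $\mu:A\otimes_kA\to A$ be the multiplication. The Leibniz rule for $D$ reads $D_\gamma\circ\mu=\mu\circ(D\otimes D)_\gamma$. Moving $\mu$ across each monomial of $P_{n\beta}$, one letter at a time, we get
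\begin{equation}\label{eq:line}
E^\beta_n\circ\mu=P_{n\beta}(D)\circ\mu=\mu\circ P_{n\beta}(D\otimes D)=\mu\circ(E^\beta\otimes E^\beta)_n .
\end{equation}
This is the Leibniz rule for $E^\beta$.

For the last assertion, we show by induction on $|\alpha|$ that $X_\alpha=D_\alpha$ for all non-zero $\alpha\leq d\beta$ with $\alpha\preceq\beta$. In each term of the sum in \eqref{eq:rec} we have $\gamma^1<\alpha$, and $\gamma^1\prec\alpha\preceq\beta$ by Lemma \ref{lem:slope}. Hence $X_{\gamma^1}=D_{\gamma^1}=0$ and the sum vanishes.
\end{proof}

The next result is \cite[Corollary 3.7]{NT}. One can deduce it by applying Theorem \ref{teo:dec} to $D(s)E(t)$, since \eqref{eq:rec} then gives $X_{(1,1)}=D_1E_1-E_1D_1$ for the slope ordering. The proof below is more elementary and uses only the definitions of Section 1.

\begin{teo}\label{teo:bracket}
Let $1\leq m\leq\infty$. If $\delta,\varepsilon\in\IDer_k(A;m)$, then $[\delta,\varepsilon]\in\IDer_k(A;m)$.
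\end{teo}

\begin{proof}
Choose $m$-integrals $D$ of $\delta$ and $E$ of $\varepsilon$. Let $B=A\ser{s,t}_\Delta$ with $\Delta=\{(i,j)\in\N^2\mid i,j\leq m\}$. Both $D(s)$ and $E(t)$ act multiplicatively on $B$, hence so does $F=D(s)E(t)$. Consider the subalgebras
$$
B^+=\Bigl\{a_{00}+\sum_{i>j}a_{ij}s^it^j\Bigr\},\qquad B^-=\Bigl\{\sum_{i\leq j}a_{ij}s^it^j\Bigr\}.
$$

\emph{For each $a\in A$ there is exactly one $\hat a\in B^+$ with constant term $a$ such that $F(\hat a)\in B^-$.} Indeed, the unknown coefficients of $\hat a$ are the $a_\alpha$ with $\alpha_1>\alpha_2$, and for each such $\alpha\in\Delta$ there is one condition,
\begin{equation}\label{eq:lin}
a_\alpha+\sum_{\gamma<\alpha}F_{\alpha-\gamma}(a_\gamma)=0,
\end{equation}
which determines $a_\alpha$ from coefficients of lower degree.

The map $a\mapsto\hat a$ is $k$-linear by \eqref{eq:lin}. The product $\hat a\hat b$ lies in $B^+$, has constant term $ab$, and satisfies $F(\hat a\hat b)=F(\hat a)F(\hat b)\in B^-$. By uniqueness, $\widehat{ab}=\hat a\hat b$.

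Taking the diagonal part, $\sum a_{ij}s^it^j\mapsto\sum a_{nn}(st)^n$, is multiplicative on $B^-$, because a product of two monomials of $B^-$ is diagonal only if both are. So the diagonal part $\sum_{n\leq m}H_n(a)(st)^n$ of $F(\hat a)$ is $k$-linear and multiplicative in $a$, with $H_0=\Id$. In other words, $H\in\HS_k(A;m)$.

Finally, modulo $s^2$ and $t^2$ we have $F=1+s\delta+t\varepsilon+st\,\delta\varepsilon$ and $\hat a=a-s\,\delta(a)$. Therefore $H_1=\delta\varepsilon-\varepsilon\delta$.
\end{proof}

\begin{ej}
Iterating \eqref{eq:lin} gives the integral in closed form. For $n\geq1$,
$$
H_n=\sum(-1)^{r-1}\,(D_{i_r}E_{j_r})\cdots(D_{i_1}E_{j_1}),
$$
where the sum runs over the paths from $(0,0)$ to $(n,n)$, with non-zero steps $(i_1,j_1),\dots,(i_r,j_r)\in\N^2$, whose intermediate vertices $(i,j)$ all satisfy $i>j$. For instance,
$$
H_2=D_2E_2-D_1E_2D_1-E_2D_2-E_1D_2E_1+E_2D_1^2+E_1D_1E_1D_1+E_1^2D_2-E_1^2D_1^2 .
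$$
Alternating sums of this shape appear in Reineke's solution of the Harder--Narasimhan recursion \cite[Theorem 5.1]{Re}.
\end{ej}

\section{Restricted structures}

In characteristic $p$, the set $\IDer_k(A;m)$ is stable under $p$-th powers for finite $m$ \cite[Proposition 3.8]{NT}. The case $m=\infty$ is left open there, and is proved for Artin algebras in \cite[Corollary 1]{BR}. For the general case we use Jacobson's formula \cite[Chap.~V, \S 7]{Ja}: in an associative $\mathbb{F}_p$-algebra, $(x+y)^p-x^p-y^p$ is an $\mathbb{F}_p$-linear combination of iterated brackets of length $p$ in $x$ and $y$.

\begin{cor}
If $k$ has prime characteristic $p$ and $\delta\in\IDer_k(A;\infty)$, then $\delta^p\in\IDer_k(A;\infty)$.
\end{cor}

\begin{proof}
The set $\mathfrak g=\IDer_k(A;\infty)$ is closed under sums (multiply the integrals) and under brackets. Let $D$ be an $\infty$-integral of $\delta$ and put $w=D(t)^{-1}D'(t)=\sum_nw_nt^n$, so that $w_0=\delta$.

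We first show that $w_n\in\mathfrak g$, as in \cite[Theorem 3.22]{Ha}. The series $G=D(t)^{-1}D(s+t)$ acts multiplicatively on $A\ser{s,t}$, so it is an HS-derivation, and $G\equiv1+sw$ modulo $s^2$. Applied to $G$, the recursion \eqref{eq:rec} gives $X_{(0,j)}=0$ for $j\geq1$, and then $X_{(1,n)}=w_n$. As $(1,n)\in\CC$, Theorem \ref{teo:dec} yields $w_n\in\mathfrak g$.

Now let $\partial=d/dt$ act on $A\ser{t}$. We have $\partial^p=0$ and $\partial+w=D^{-1}\partial D$, so $(\partial+w)^p=0$. The Lie algebra $\mathfrak g\ser{t}$ contains $w$ and is stable under $[\partial,-]$. Hence $w^p\in\mathfrak g\ser{t}$ by Jacobson's formula, and its constant term $\delta^p$ lies in $\mathfrak g$.
\end{proof}

\end{document}
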